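\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\own}{\operatorname{own}}
\newcommand{\prt}{\operatorname{par}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Sofic families of hierarchical tilings:\\
a criterion in Euclidean spaces\\ and nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vereshchagin's versions of the Goodman-Strauss theorem give matching rules for two families associated with a substitution of plane polygons: the substitution tilings and the hierarchical tilings. We determine all families of hierarchical tilings that have matching rules, that is, are sofic. For any finite set of substitutions, under finite local complexity, such a family is sofic if and only if it can be defined by a computably enumerable set of forbidden patches. For a single substitution every closed family is sofic.

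This holds for tiles of any shape, with or without rotations, in every connected Lie group of dimension at least two that has an expanding automorphism. In particular, Mozes' theorem holds in the discrete Heisenberg group.

We also show that finite local complexity cannot be omitted. There is a substitution of five rectangles for which neither the family of substitution tilings nor its closure is sofic, even if infinitely many local patterns may be forbidden.
\end{abstract}

\section{Introduction}

\subsection{Tilings and Substitutions}

The space to be tiled is a simply connected nilpotent Lie group $G$ of dimension $d$, with identity $e$ and a left-invariant Riemannian metric. The main example is $\R^d$. In general we use exponential coordinates. In them $G$ is $\R^d$ with a polynomial multiplication, automorphisms are linear maps, and volume is a multiple of Lebesgue measure. An automorphism is \emph{expanding} if it stretches all distances at least $\theta$ times, for some $\theta>1$. No other connected Lie groups have expanding automorphisms~\cite{si}.

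Fix a group of isometries of $G$ that contains all left shifts and consists of maps $x\mapsto g\cdot\psi(x)$ with $\psi$ an automorphism. Its elements are called \emph{motions}. For instance, we may take the shifts alone, or all isometries of $\R^d$. A \emph{copy} is an image under a motion.

Fix also \emph{prototiles} $\alpha_1,\dots,\alpha_M$. These are compact sets, each equal to the closure of its interior and containing $e$ in the interior. A \emph{tile} is a pair consisting of a motion $\gamma$ and an index $i$. It is written $\gamma\alpha_i$, occupies the set $\gamma(\alpha_i)$, and has \emph{form} $\alpha_i$ and \emph{center} $\gamma(e)$. The distance between tiles is the distance between their centers. A \emph{tiling} is a set of tiles that cover $G$ and do not \emph{overlap}, that is, have disjoint interiors.

A \emph{substitution} $\sigma$ consists of an expanding automorphism $\varphi$ normalizing the group of motions, and of non-empty finite sets of tiles $\mathcal M_1,\dots,\mathcal M_M$, the \emph{macrotiles}. We put
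$$
\sigma(\gamma\alpha_i)=(\varphi\gamma\varphi^{-1})\,\mathcal M_i
$$
and extend $\sigma$ to sets of tiles by taking unions. The tiles of $\sigma A$ are the \emph{children} of $A$, and $A$ is their \emph{parent}. For tilings, we write $\T=\sigma\T'$ only when $\T$ is the disjoint union of the sets $\sigma A$, $A\in\T'$. We then call $\T'$ a \emph{composition} of $\T$. A substitution is \emph{exact} if each $\mathcal M_i$ consists of non-overlapping tiles with union $\varphi(\alpha_i)$. Our main theorem does not need exactness.

The sets $\sigma^nA$ are called \emph{supertiles}. A \emph{substitution tiling} is a tiling all of whose finite parts lie in supertiles.

Two distinct non-overlapping tiles \emph{touch} if they have a common point. An ordered pair of touching tiles, considered up to motions, is a \emph{contact}. We fix a finite set of \emph{allowed} contacts and call a tiling \emph{regular} if all its contacts are allowed. This is the assumption of finite local complexity. For example, the side-to-side tilings by given plane polygons are the regular tilings for a suitable finite set of contacts, because touching tiles of such a tiling share a vertex.

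Let $S$ be a finite set of substitutions. A \emph{hierarchy} of a tiling $\T$ is a sequence of regular tilings $\T_0=\T,\T_1,\T_2,\dots$ together with substitutions $\sigma_n\in S$ such that $\T_n=\sigma_n\T_{n+1}$. Tilings that have a hierarchy are called \emph{$S$-hierarchical}. For one substitution and side-to-side tilings this is the notion used in~\cite{v1}.

\subsection{Sofic and Closed Families}

A \emph{marking} of a tiling assigns to each tile a mark from a fixed finite set. A family $\F$ is \emph{sofic} if there is a finite list of contacts of marked tiles such that $\F$ consists exactly of the tilings that can be marked using only contacts from the list. For side-to-side tilings by polygons this is equivalent to the definition with colored sides (Remark~\ref{sides}).

A \emph{patch} is a finite set of tiles any two of which are joined in it by a chain of allowed contacts. Up to a motion, a patch is described by a finite word: we name the form of one tile and attach the others one by one, naming the contacts used. A family is \emph{closed} if it consists of all regular tilings that contain no copy of a patch from some set of \emph{forbidden} patches. It is \emph{effectively closed} if this set can be chosen computably enumerable.

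\subsection{Theorems of Mozes, Goodman-Strauss and Vereshchagin}

Mozes~\cite{m} proved soficity for a large class of substitutions on the square grid. Goodman-Strauss~\cite{gs} constructed matching rules for geometric substitutions in $\R^d$, $d\ge2$, under a condition on the edges of tiles. Fernique and Ollinger~\cite{fo} proposed a construction for hierarchical tilings.

Vereshchagin~\cite[Theorem 3]{v1} considered exact substitutions of plane polygons. He proved that the families of hierarchical and of substitution tilings are sofic if all supertiles are side-to-side (condition R0) and some power of the substitution has a markup satisfying eight further conditions R1--R8. In~\cite{v2} he removed R1--R8. He also weakened R0 there to finite local complexity of supertiles, allowing a local rule to forbid infinitely many patterns of bounded diameter. This is the closest earlier work known to us.

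\subsection{Sequences of Substitutions and Other Groups}

For rectangular substitutions on $\Z^d$, Aubrun and Sablik~\cite{as} proved that soficity survives when the substitution changes effectively from level to level. Callard, Guillon, Paviet Salomon and Vanier~\cite{cgpv} extended this to growing alphabets and to local conditions on the intermediate levels. Both constructions rely on the grid.

Beckus, Hartnick and Pogorzelski~\cite{bhp} developed substitution subshifts on lattices in nilpotent Lie groups. We know of no earlier soficity theorem for them.

\subsection{Our Contribution}

Let $d\ge2$.

(a) \emph{A family of $S$-hierarchical tilings is sofic if and only if it is effectively closed} (Theorem~\ref{main}(a)). Thus, already for plane polygons, a sufficient condition for two families becomes a criterion for all families, and for any finite number of substitutions.

(b) \emph{For a single substitution, a family of hierarchical tilings is sofic if and only if it is closed} (Theorem~\ref{main}(b)).

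(c) Both statements hold in every group $G$ as above. We obtain the main theorem of~\cite{v1}, the results of~\cite{v2} on substitution tilings and on side-to-side hierarchical tilings,\footnote{The paper~\cite{v2} also treats hierarchical tilings with unrestricted contacts. That family need not have finite local complexity, and our theorem does not apply to it.} and the soficity of the subshifts from~\cite{bhp} (Theorem~\ref{appl}).

(d) One would like to omit finite local complexity altogether. We prove that this is impossible, even for rectangles and for the infinite rules of~\cite{v2} (Theorem~\ref{counter}).

As in~\cite{fo,v1} and in the fixed-point construction of Durand, Romashchenko and Shen~\cite{drs}, our decorated tiles simulate themselves by sending information along wires. The difference is that we do not prescribe where the wires go. The rules accept any correct wiring with boundedly many wires per tile, and such a wiring is shown to exist by the probabilistic method. The use of the Local Lemma in routing goes back at least to~\cite{lmr}.

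\emph{The structure of the paper.} Section~\ref{sloc} collects facts on local properties. Section~\ref{snet} proves the Routing Lemma. Section~\ref{scon} contains the construction. In Section~\ref{smain} we prove the main theorem, and in Section~\ref{sapp} we apply it. The Appendix shows that its assumptions cannot be omitted.

\section{Local Properties}\label{sloc}

Below, ``bounded'' means bounded by a constant that does not depend on the tilings considered. Fix a number $D$ larger than the diameters of all prototiles.

By comparing volumes, a set of bounded diameter meets a bounded number of tiles of a tiling. The tiles that meet a compact connected set form a connected graph under touching. Hence two tiles at bounded distance are joined by a bounded chain of touching tiles.

The \emph{$r$-neighborhood} of a tile $A$ consists of the tiles at distance less than $r$ from $A$, with $A$ distinguished as the \emph{central} tile. By the previous paragraph, marked regular tilings have finitely many $r$-neighborhoods up to motions. A property of marked regular tilings is \emph{local} if, for some $r$, it says that all $r$-neighborhoods are copies of members of a given list.

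The following standard lemma replaces a local property by conditions on contacts.

\begin{lemma}\label{recode}
For every local property $\LL$ there are a finite set $Y$, a map $\mu$ from $Y$ to the set of marks, and a relation $R_\kappa\subset Y\times Y$ for each allowed contact $\kappa$, such that the following holds. A marking $f$ of a regular tiling $\T$ has the property $\LL$ if and only if $f=\mu\circ y$ for some $y:\T\to Y$ with $(y(A),y(B))\in R_\kappa$ whenever $A,B$ form the contact $\kappa$.
\end{lemma}
\begin{proof}
Let the \emph{$k$-crown} of a tile consist of the marked tiles reachable from it through at most $k$ contacts. Choose $k\ge1$ so that the $k$-crown always includes the $r$-neighborhood, where $r$ is the radius of $\LL$. Let $Y$ be the set of $k$-crowns, up to motions, in tilings with the property $\LL$. Let $\mu$ give the mark of the central tile.

Let $A,B$ form the contact $\kappa$. Put $(y,z)\in R_\kappa$ if $y$ and $z$ can be placed with central tiles $A$ and $B$, respectively, so that both contain $A$ and $B$, and each of $A,B$ has the same $(k-1)$-crown in $y$ as in $z$. If $f$ has the property $\LL$, then the true crowns satisfy these relations.

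Conversely, let $y$ satisfy the relations and let $f=\mu\circ y$. Place $y(A)$ at $A$. It contains all true neighbors of $A$. These neighbors and $A$ cover an open set containing $A$. Any other tile touching $A$ would overlap one of them, so $y(A)$ has no such tile.

We show by induction on $j\le k$ that the $j$-crown of $A$ in $y(A)$ is its true $j$-crown. For $j=0$ this is the definition of $f$. Let $j<k$. For each neighbor $B$ of $A$, the $j$-crown of $B$ in $y(A)$ equals that in $y(B)$, and hence is the true one. The union of these crowns and $A$ is the $(j+1)$-crown of $A$. This completes the induction. So all true $k$-crowns belong to $Y$, and $\LL$ holds.
\end{proof}

Thus a family is sofic whenever it is obtained by erasing the marks from the tilings with some local property.

\begin{remark}\label{sides}
For side-to-side tilings by plane polygons the lemma holds with ``touch'' replaced by ``share a side''. Indeed, bounded chains are obtained from paths that avoid vertices, and a tile has exactly one neighbor across each side. Now color a side with the values of $y$ on the two tiles that share it and with its numbers in these two tiles, the left tile first (the upper one if the side is horizontal). Admit only those colors that satisfy the corresponding relation $R_\kappa$. This gives decorated tiles in the sense of~\cite{v1}.
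\end{remark}

A \emph{step} consists of a substitution $\sigma\in S$ and two marked regular tilings with $\T=\sigma\T'$, where the equality ignores marks. The \emph{type} of a tile $B\in\T$ is the corresponding element of the disjoint union of the macrotiles of $\sigma$. The tile $B$, its type and $\sigma$ determine the parent of $B$. The \emph{code} of the step is the tiling $\T$ in which each tile $B$ has the mark
$$
\pair{\text{the mark of }B,\ \sigma,\ \text{the type of }B,\ \text{the mark of the parent of }B}.
$$
A condition on steps is \emph{local} if being the code of a step that satisfies it is a local property.

Let $\rho$ bound the distances from $e$ to the centers of tiles in the macrotiles of all $\sigma\in S$. The motion $\varphi\gamma\varphi^{-1}$ sends $e$ to $\varphi(\gamma(e))$. Therefore
\begin{equation}\label{child}
\text{the children of a tile with center $g$ have centers within $\rho$ of $\varphi(g)$.}
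\end{equation}

\begin{lemma}\label{steps}
Assume that a condition on steps can be checked by looking, for each $B\in\T$, at $\sigma$, at a bounded neighborhood of $B$ in $\T$ and at a bounded neighborhood of its parent in $\T'$. Then it is local.
\end{lemma}
\begin{proof}
Consider a regular tiling $\T$ marked by quadruples. Require that touching tiles name the same $\sigma$. Each tile $B$ then determines a would-be parent $A$. Require that all tiles of $\sigma A$ be present, with the right types and with the same last component as $B$. These requirements are local. They make $\T$ the disjoint union of the sets $\sigma A$ over a set $\T'$ of marked tiles.

Like all automorphisms, $\varphi$ and $\varphi^{-1}$ are Lipschitz maps. So, by~\eqref{child}, every point of $G$ is at bounded distance from a tile of $\T'$, and tiles of $\T'$ at bounded distance have children at bounded distance. Hence a large enough neighborhood of $B$ reveals any prescribed bounded neighborhood of its parent. This lets us check locally that $\T'$ has no gaps, no overlaps and only allowed contacts, and that the given condition holds.
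\end{proof}

\section{Networks and the Routing Lemma}\label{snet}

From now on $d\ge 2$.

\begin{definition}
A \emph{network} on a tiling is a directed graph without loops whose nodes are placed in tiles, so that the ends of each arc lie in the same tile or in touching tiles. Each arc has a \emph{name} from a fixed finite set that contains the symbol ``$=$''. The \emph{load} of a network is the maximal number of nodes in a tile. Its \emph{degree} is the maximal number of arcs incident to a node.

A \emph{$\kappa$-path} is a directed path whose last arc is named $\kappa$ and whose other arcs are named ``$=$''. To \emph{subdivide} a graph is to replace each arc, named $\kappa$ say, by a $\kappa$-path with new inner nodes. A subdivision of a subdivision is again a subdivision.
\end{definition}

\begin{definition}
Let $\T=\sigma\T'$, and let $N$ and $N'$ be networks on $\T$ and $\T'$. An \emph{$L$-simulation} of $N'$ by $N$ is a map $u\mapsto\bar u$ from the nodes of $N'$ to the nodes of $N$ such that:
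\begin{itemize}
\item if the tile of $u$ has center $g$, then the tile of $\bar u$ has center within $L$ of $\varphi(g)$;
\item for each arc of $N'$ from $u$ to $v$ named $\kappa$, there is a $\kappa$-path of length at most $L$ from $\bar u$ to $\bar v$.
\end{itemize}
\end{definition}

The next lemma says that, in passing from parents to children, a heavily loaded network can be spread out.

\begin{lemma}[Routing Lemma]\label{route}
For every $\Delta$ there is $\theta_0>1$ with the following property. For every substitution $\sigma$ whose automorphism $\varphi$ stretches distances at least $\theta_0$ times, there are $L_0$ and $K_0$ such that the following holds for all $K\ge K_0$. Let $\T=\sigma\T'$, and let $N'$ be a network on $\T'$ of degree at most $\Delta$ and load at most $K$. Then some subdivision of $N'$ can be placed on $\T$ with load at most $K/3$, so that the inclusion of the old nodes is an $L_0$-simulation.
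\end{lemma}
\begin{proof}
\emph{A random drawing.} Let $\Omega$ be the convex hull, in exponential coordinates, of the closed ball of radius $2D+1$ around $e$. For each node $u$ choose independently a point $\xi_u$, uniformly distributed in the unit ball around $e$. If $u$ lies in the tile $\gamma\alpha_i$, put $p_u=\gamma(\xi_u)$. The \emph{trace} of $u$ is the point $p_u$. The \emph{trace} of an arc from $u$ to $v$ is the image under $\gamma$ of the straight segment from $\xi_u$ to $\gamma^{-1}(p_v)$. The ends of this segment are independent, lie in $\Omega$ and have bounded densities, since motions preserve volume.

Place $u$ in a tile of $\T$ that contains $\varphi(p_u)$. For an arc from $u$ to $v$, consider the tiles of $\T$ that meet the $\varphi$-image of its trace. Choose among them a chain of distinct tiles, each touching the next, from the new tile of $u$ to the new tile of $v$. Subdivide the arc by one node in each inner tile of the chain. All these tiles meet $\varphi\gamma(\Omega)$, so we obtain an $L_0$-simulation with $L_0$ independent of $K$. The number of nodes in a tile $B\in\T$ is at most
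$$
X_B=\text{the number of nodes and arcs whose traces meet }\varphi^{-1}(B).
$$

\emph{The expectation of $X_B$.} The diameter of $\varphi^{-1}(B)$ is less than $D/\theta_0<D$. Hence at most $C_1K$ nodes and arcs can contribute to $X_B$, where $C_1$ depends neither on $\varphi$ nor on $K$.

Consider one of them, with $\gamma$ as above. On the compact set $\Omega$ the Euclidean and Riemannian distances are comparable. So the set $\Omega\cap\gamma^{-1}\varphi^{-1}(B)$ lies in a Euclidean ball of radius $\delta=O(1/\theta_0)$. The point $\xi_u$ is within $\sqrt\delta$ of the center of this ball with probability $O(\delta^{d/2})$. If it is farther, then a segment from $\xi_u$ can meet the ball only if its other end lies in a cone with apex $\xi_u$ and angle $O(\sqrt\delta)$. This has probability $O(\delta^{(d-1)/2})$.

As $d\ge2$, we can choose $\theta_0$ so that each node and each arc contributes with probability at most $1/(6C_1)$. Then $\mathbb E X_B\le K/6$.

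\emph{All tiles at once.} The variable $X_B$ is a sum of at most $C_1K$ indicators. Each of them shares a point $\xi_u$ with at most $2\Delta+2$ of the indicators, itself included. So the variance of $X_B$ is at most $(2\Delta+2)C_1K$, and by Chebyshev's inequality
$$
\Pr[X_B>K/3]\le p:=36(2\Delta+2)C_1/K.
$$
The variable $X_B$ is a function of the points $\xi_u$ with $u$ at bounded distance from $\varphi^{-1}(B)$. Since $\varphi$ is Lipschitz, it shares such a point with at most $C_2$ other variables $X_{B'}$. Here $C_2\ge1$ depends on $\varphi$ but not on $K$.

The Local Lemma~\cite{el} states the following. If each of finitely many events has probability at most $p$ and is independent of the collection of all the others except at most $C_2$, and $4pC_2\le1$, then with positive probability none of them occurs. Choose $K_0$ so that $4pC_2\le1$ for $K\ge K_0$. Then for every finite set of tiles there is a placement with at most $K/3$ nodes in each of them. Every node and every arc has only finitely many possible placements. By compactness, some placement works for all tiles.
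\end{proof}

Let $\Delta_0$ bound the number of tiles that touch a tile of a tiling, and fix
$$
\Delta=2\Delta_0+2 .
$$
Call a substitution \emph{large} if it stretches distances at least $\theta_0$ times, where $\theta_0$ corresponds to this $\Delta$.

\section{Hierarchies Defined by Local Conditions}\label{scon}

Let a local condition on steps be given, for tilings with marks from a finite set $Q$. Write $\T\prec\T'$ if the marked tilings $\T,\T'$ form, with some $\sigma\in S$, a step that satisfies it. Call a marked tiling $\T_0$ \emph{extendable} if there is an infinite sequence $\T_0\prec\T_1\prec\T_2\prec\cdots$.

\begin{prop}\label{limit}
Assume that all substitutions in $S$ are large. Then there is a local property of tilings with additional marks such that the extendable tilings are exactly those obtained from tilings with this property by erasing the additional marks.
\end{prop}

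\subsection{Decoration: the General Plan}

By Lemma~\ref{recode}, the condition $\T_n\prec\T_{n+1}$ is a system of constraints with one variable for each tile of $\T_n$. Further constraints say that the systems of consecutive levels describe the same marks. We draw all these systems as one network on $\T_0$. It is built from the top down. Each level adds a bounded load, and the Routing Lemma makes room for it.

The rules must also guarantee that the network is drawn correctly. So each level records the network drawn on it, and the correctness of the drawing is included in the condition being checked. This is not circular, because the records contain only the \emph{names} of constraints. The values of the variables and the meaning of the names are defined afterwards.

\subsection{Decoration: the Formal Definition}\label{sformal}

The names of arcs are ``$=$'', the allowed contacts and one more symbol~$\downarrow$. The \emph{contact network} of a regular tiling has one node $x_A$ in each tile $A$, and an arc named $\kappa$ from $x_A$ to $x_B$ whenever $A,B$ form the contact $\kappa$.

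\emph{Constants.} Take $L_0,K_0$ from the Routing Lemma, common to all $\sigma\in S$. Choose $L\ge L_0$ so that any two tiles at distance at most $L_0+\rho$ are joined by a chain of at most $L$ contacts. Let $C$ bound the number of tiles within $L$ contacts of a tile. Choose $K\ge K_0$ with $K/3+C+1\le K$.

\emph{Control marks.} A network of degree at most $\Delta$ and load at most $K$ can be written down by marks. Number the nodes in each tile. The mark of a tile lists its nodes and the arcs leaving them. For each arc it gives the name, the contact crossed (if any), and the number of the end node.

An $L$-simulation can be written down too. If $\bar u$ lies in $B$, then $B$ keeps a \emph{record} with the numbers of $u$ and $\bar u$, and with the position of the tile of $u$ relative to the parent of $B$. By~\eqref{child} there are finitely many such positions.

A \emph{control mark} consists of a mark from $Q$, a list of nodes and arcs, and a set of records. There are finitely many control marks.

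\emph{The condition to be checked.} Consider the following condition on steps $\T=\sigma\T'$ between tilings with control marks.
\begin{enumerate}
\item[C1:] With only the marks from $Q$ kept, the step satisfies the given condition.
\item[C2:] The marks describe networks $N$ on $\T$ and $N'$ on $\T'$. Each of them includes the contact network of its tiling, with $x_A$ being the first node of $A$.
\item[C3:] The records in $\T$ describe an $L$-simulation $u\mapsto\bar u$ of $N'$ by $N$.
\item[C4:] For each $A\in\T'$ there are a child $B$ of $A$ and a $\downarrow$-path in $N$ of length at most $L$ from $\bar x_A$ to $x_B$.
\end{enumerate}
By Lemma~\ref{steps}, being the code of such a step is a local property $\LL$. Apply Lemma~\ref{recode} to $\LL$ and obtain $Y$, $\mu$ and the relations $R_\kappa$. For $y\in Y$, denote the first and the last components of the quadruple $\mu(y)$ by $\own(y)$ and $\prt(y)$. Both are control marks. Let $R_=$ be equality on $Y$, and let
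$$
R_\downarrow=\{(y,z)\mid \own(y)=\prt(z)\}.
$$
A \emph{solution} of a graph with named arcs is a map $y$ from its nodes to $Y$ such that $(y(u),y(v))\in R_\kappa$ for every arc from $u$ to $v$ named $\kappa$.

\begin{definition}
A triple $(\T,c,y)$ is \emph{proper} if $\T$ is a regular tiling and
\begin{itemize}
\item $c$ is a control marking of $\T$ that describes a network including the contact network, as in C2;
\item $y$ is a solution of this network;
\item $\own(y(x_B))=c(B)$ for all $B\in\T$.
\end{itemize}
\end{definition}
Each tile holds at most $K$ values of $y$, so properness is a local property. We claim that it is the property required in Proposition~\ref{limit}.

\subsection{Correctness of the Construction}\label{scorrect}

\begin{lemma}
If $(\T,c,y)$ is proper, then there is a proper triple $(\T',c',y')$ with $\T\prec\T'$ for the marks from $Q$. Hence $\T$ is extendable.
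\end{lemma}
\begin{proof}
Let $N$ be the network described by $c$. It includes the contact network. So, by Lemma~\ref{recode}, the marking $B\mapsto\mu(y(x_B))$ has the property $\LL$. That is, it is the code of a step $\T=\sigma\T'$ satisfying C1--C4. The control marking of $\T$ in this step is $c$, by the last condition of properness. Let $c'$ be the control marking of $\T'$, and let $N'$ be its network, which exists by C2.

Put $y'(u)=y(\bar u)$. The values at the ends of a $\kappa$-path satisfy $R_\kappa$. Therefore, by C3, $y'$ is a solution of $N'$. Finally, let $A\in\T'$, and let $B$ be its child from C4. Then
$$
\own(y'(x_A))=\own(y(\bar x_A))=\prt(y(x_B))=c'(A).
$$
So $(\T',c',y')$ is proper, and $\T\prec\T'$ by C1.
\end{proof}

\begin{lemma}\label{complete}
Every extendable tiling comes from a proper triple.
\end{lemma}
\begin{proof}
Let $\T_0\prec\T_1\prec\cdots$. Choose one child for every tile of $\T_1,\T_2,\dots$. Let $\HH_n$ be the following abstract graph. Take the disjoint union of the contact networks of all $\T_k$ with $k\ge n$. For each $A\in\T_k$ with $k>n$, add an arc named $\downarrow$ from $x_A$ to $x_B$, where $B$ is the chosen child of $A$. The degree of $\HH_n$ is at most $\Delta$.

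We will place on each $\T_n$ a subdivision $N_n$ of $\HH_n$ of load at most $K$, and find simulations of $N_{n+1}$ by $N_n$, so that C2--C4 hold.

First do this for the levels up to some $J$, ignoring all higher levels. Let $N_J$ be the contact network of $\T_J$. Given $N_{n+1}$, build $N_n$ in three stages.
\begin{enumerate}
\item Place a subdivision of $N_{n+1}$ on $\T_n$ by the Routing Lemma. This also gives the simulation.
\item Add the contact network of $\T_n$.
\item For each $A\in\T_{n+1}$ with chosen child $B$, add a $\downarrow$-path from $\bar x_A$ to $x_B$ along a shortest chain of touching tiles.
\end{enumerate}
The paths of the third stage have length at most $L$, by~\eqref{child} and the choice of $L$. They end in distinct tiles, so at most $C$ of them visit any tile. Hence the load of $N_n$ is at most $K/3+1+C\le K$. Its degree is at most $\Delta$, since it is a subdivision of a part of $\HH_n$. So the process can be continued down to level $0$.

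Now let $J\to\infty$. Fix $n$ and a node or an arc of $\HH_n$. The number of times it is moved by the Routing Lemma before it reaches $\T_n$ does not depend on $J$. So there are finitely many possibilities for its subdivision, for the placement of this subdivision in $\T_n$, and for the part of the simulation that maps into it. A diagonal argument gives a sequence of $J$ along which all these data stabilize. The limit networks $N_n$ are as required. In particular their load is at most $K$, since any $K+1$ nodes in one tile would already be there for some finite $J$.

Write the networks and the simulations down as control markings $c_n$. The code of each step has the property $\LL$. By Lemma~\ref{recode}, the contact network of $\T_n$ has a solution $y$ such that $\own(y(x_B))=c_n(B)$ and $\prt(y(x_B))=c_{n+1}(A)$, where $A$ is the parent of $B$. Together these solutions satisfy the arcs named $\downarrow$ as well, so they form a solution of $\HH_0$. Extend it to $N_0$ by giving each inner node of a subdivided arc the value at the beginning of that arc. Then $(\T_0,c_0,y)$ is proper.
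\end{proof}

Proposition~\ref{limit} is proved.

\subsection{Conditions That Vary from Level to Level}

Let $\Sigma$ be a finite alphabet. Assume that each letter $a$ specifies a substitution $\sigma_a$, not necessarily large, and a local property $\LL_a$ of unmarked tilings. For $\Lambda\subset\Sigma^\N$, let $\F(\Lambda)$ consist of the tilings $\T_0$ for which there are a sequence $a_0a_1\ldots\in\Lambda$ and a hierarchy such that
$$
\T_n=\sigma_{a_n}\T_{n+1}\quad\text{and}\quad\T_n\text{ has the property }\LL_{a_n}\qquad\text{for all }n.
$$
The set $\Lambda$ is \emph{effectively closed} if it is defined by a computably enumerable set of forbidden prefixes.

\begin{prop}\label{directive}
If $\Lambda$ is effectively closed, then $\F(\Lambda)$ is sofic.
\end{prop}
\begin{proof}
\emph{Making the substitutions large.} Choose $m$ so that every product of $m$ of the substitutions is large. Cut sequences into blocks of length $m$ and regard the blocks as new letters. The set $\Lambda$ remains effectively closed.

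To a block $a_0\dots a_{m-1}$ we assign the substitution $\sigma_{a_0}\cdots\sigma_{a_{m-1}}$ and the following condition on a step $\T,\T'$ with this substitution. For each $j<m$, the set $\sigma_{a_j}\cdots\sigma_{a_{m-1}}\T'$ is a regular tiling with the property $\LL_{a_j}$, and all unions that define it are disjoint. This is checked on bounded neighborhoods in $\T'$. So from now on each letter specifies a large substitution and a local condition on steps.

\emph{The computation.} We use the standard encoding of a Turing machine by Wang tiles. There are a finite set $W$, relations $\mathit{Hor},\mathit{Ver}\subset W\times W$, and subsets $W_{\rm left}$ and $W_a$ ($a\in\Sigma$) of $W$, such that $a_0a_1\ldots\in\Lambda$ if and only if some $w:\N\times\N\to W$ satisfies, for all $n$ and $t$,
\begin{equation}\label{wang}
\begin{aligned}
&(w(n,t),w(n+1,t))\in\mathit{Hor},&\quad& w(0,t)\in W_{\rm left},\\
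&(w(n,t),w(n,t+1))\in\mathit{Ver},&& w(n,0)\in W_{a_n}.
\end{aligned}
\end{equation}
Indeed, take a machine with a one-way infinite tape that halts on input $a_0a_1\dots$ exactly when it finds a forbidden prefix. Let $w(n,t)$ list the contents of cells $n-1,n,n+1$ at time $t$, including the head and its state, with a border symbol in cell $-1$. Exclude the halting state from $W$.

\emph{The marks.} We will draw initial segments of the $n$th column of $w$ on the tiling $\T_n$. Take $L_0,K_0$ from the Routing Lemma, common to all letters, and let $K=\max(K_0,3)$. The marks now describe a letter in each tile, a network and the records of an $L_0$-simulation, as in Section~\ref{sformal}. The network has load at most $K$, degree at most $2$, and arcs named ``$=$'' and~$\uparrow$. In addition, each node has a value in $W$ and may be flagged as \emph{first}, as \emph{last}, or as both. We impose the following local condition on a step $\T,\T'$ with networks $N,N'$.
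\begin{enumerate}
\item[D1:] All tiles of $\T$ have the same letter $a$, and the step uses the substitution and satisfies the condition specified by $a$.
\item[D2:] In $N$, the values at the ends of an arc named ``$=$'' are equal, and those at the ends of an arc named $\uparrow$ satisfy $\mathit{Ver}$. First nodes have values in $W_a$. Every tile contains a node that is both first and last.
\item[D3:] The records describe an $L_0$-simulation of $N'$ by $N$. For each node $u$ of $N'$, the values of $\bar u$ and $u$, in this order, satisfy $\mathit{Hor}$. If $u$ is first, then so is $\bar u$. If $u$ is last, then an arc named $\uparrow$ leads from $\bar u$ to a last node.
\end{enumerate}
We claim that $\T_0\in\F(\Lambda)$ if and only if $\T_0$ has an extendable marking in which all values belong to $W_{\rm left}$. The restriction on values is local. So the claim, Proposition~\ref{limit} and Lemma~\ref{recode} imply that $\F(\Lambda)$ is sofic.

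\emph{The ``if'' part.} Let $\T_0\prec\T_1\prec\cdots$ have letters $a_n$ and networks $N_n$. Fix $J$ and take a node of $N_J$ that is both first and last. Regard it as a walk of length zero. Suppose we have a directed walk in $N_{n+1}$ from a first node to a last node. Transfer it to $N_n$ by the simulation and append the arc provided by D3. The result is again a walk from a first node to a last node, with one more arc named $\uparrow$.

Thus for each $n\le J$ we get a walk in $N_n$ with $J-n$ such arcs. Let $w(n,t)$ be the common value of its nodes that are preceded by exactly $t$ of them. By D2, D3 and the restriction on the values in $N_0$, conditions~\eqref{wang} hold in the triangle $n+t\le J$. As $J$ is arbitrary, by compactness they can be satisfied on $\N\times\N$. So $a_0a_1\ldots\in\Lambda$, and $\T_0\in\F(\Lambda)$ by D1.

\emph{The ``only if'' part.} Take a hierarchy that follows a sequence from $\Lambda$, and take $w$ satisfying~\eqref{wang} for this sequence. Each $N_n$ will be a disjoint union of finite directed paths, one for every tile of every $\T_k$ with $k\ge n$.

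Start from a level $J$ with one isolated node in each tile. Given $N_{n+1}$, place its subdivision on $\T_n$ by the Routing Lemma. Prolong each path by an arc named $\uparrow$, putting the new node in the same tile as the old end. Then add an isolated node to each tile. The load is at most $2K/3+1\le K$. Let $J\to\infty$ and use the diagonal argument of Lemma~\ref{complete}.

In the limit networks, flag the beginnings of the paths as first and their ends as last. Give the value $w(n,t)$ to each node of $N_n$ that is preceded on its path by $t$ arcs named $\uparrow$. The simulations preserve this number $t$. So D1--D3 hold, and all values in $N_0$ belong to $W_{\rm left}$.
\end{proof}

\section{Main Theorem}\label{smain}

\begin{theorem}\label{main}
Let $d\ge2$, let $S$ be a finite set of substitutions, and let $\F$ be any family of $S$-hierarchical tilings.
\begin{enumerate}
\item[(a)] $\F$ is sofic if and only if it is effectively closed.
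\item[(b)] If $S$ consists of one substitution, then $\F$ is sofic if and only if it is closed.
\end{enumerate}
\end{theorem}

We do not assume that the shapes or coordinates of tiles are computable. A motion $x\mapsto g\cdot\psi(x)$ is given by a vector and a matrix. We will compute only with motions obtained from those in the allowed contacts and in the macrotiles, by multiplication, inversion and conjugation by the automorphisms from $S$. All their entries, and the coefficients of the group law, lie in a finitely generated subfield of $\R$. Such a field is a finite extension of some $\mathbb Q(t_1,\dots,t_k)$, so its arithmetic and equality are computable. Any other geometric information that our algorithms need will be a finite table.

\subsection{Sufficiency}

Let all substitutions in $S$ stretch distances at least $\theta>1$ times, and fix $r>2\rho/(\theta-1)$. By~\eqref{child}, tiles at distance $t$ have parents at distance at most $(t+2\rho)/\theta$. This function maps $[0,r)$ into itself, and its iterates tend to $2\rho/(\theta-1)$. Hence every hierarchy has the following two properties. The first plays the role of the crown argument in~\cite[Lemma 5]{v1}.
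\begin{enumerate}
\item[(i)] Every finite part of $\T_0$ lies in $\sigma_0\cdots\sigma_{n-1}P$ for some $n$ and some $r$-neighborhood $P$ in $\T_n$.
\item[(ii)] The $r$-neighborhood of a tile of $\T_n$ lies in $\sigma_nP$, where $P$ is the $r$-neighborhood of its parent.
\end{enumerate}
Let the letters of $\Sigma$ be the pairs $(\sigma,\PP)$, where $\sigma\in S$ and $\PP$ is a set of $r$-neighborhoods of regular tilings, up to motions. Such a letter specifies the substitution $\sigma$ and the property ``all $r$-neighborhoods belong to $\PP$''. In both parts we find an effectively closed $\Lambda$ with $\F=\F(\Lambda)$, and then Proposition~\ref{directive} applies.

(a) Let $\F$ be effectively closed. Let $\Lambda$ consist of the sequences $(\sigma_n,\PP_n)_{n\in\N}$ such that no set $\sigma_0\cdots\sigma_{n-1}P$ with $P\in\PP_n$ contains a copy of a forbidden patch. We can compute these finite sets and enumerate the forbidden patches. So $\Lambda$ is effectively closed.

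By (i), tilings from $\F(\Lambda)$ contain no forbidden patches, so $\F(\Lambda)\subset\F$. Conversely, let $\T\in\F$. Take a hierarchy of $\T$, and let $\PP_n$ be the set of $r$-neighborhoods in $\T_n$. Each of the sets $\sigma_0\cdots\sigma_{n-1}P$ has a copy in $\T$. So the sequence $(\sigma_n,\PP_n)$ is in $\Lambda$, and $\T\in\F(\Lambda)$.

(b) Let $S=\{\tau\}$ and let $\F$ be closed. Let $\PP_n$ be the set of $r$-neighborhoods that occur on level $n$ of some hierarchy of some tiling from $\F$. By (ii), a neighborhood $P\in\PP_{n+1}$ determines the $r$-neighborhoods of the children of its central tile: they are their neighborhoods in $\tau P$. Hence $\PP_n=\Phi(\PP_{n+1})$ for a map $\Phi$ of a finite set to itself that does not depend on $n$.

Each $\PP_n$ lies in the image of every power of $\Phi$, so it lies on a cycle of $\Phi$. If $p$ is a common multiple of the lengths of the cycles, then $\PP_n=\Phi^p(\PP_{n+p})=\PP_{n+p}$. So the sequence $(\tau,\PP_n)_{n\in\N}$ is periodic. The set $\Lambda$ consisting of this one sequence is effectively closed.

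Clearly $\F\subset\F(\Lambda)$. By (i), every finite part of a tiling from $\F(\Lambda)$ has a copy in some $\tau^nP$ with $P\in\PP_n$, and hence in a tiling from $\F$. As $\F$ is closed, $\F(\Lambda)\subset\F$.

\begin{remark}
The set $\PP_0$ determines the whole periodic sequence. So a single substitution has only finitely many closed families. For one-dimensional tiling spaces a similar fact was proved by Maloney and Rust~\cite{mr}.
\end{remark}

\subsection{Necessity}

It remains to prove that every sofic family $\F$ of regular tilings is effectively closed. On a grid this is immediate from compactness. Here an algorithm cannot test arbitrary tiles for overlap, and we use instead that $G$ is simply connected.

Fix a list of marked contacts that defines $\F$, and call the marked tilings that obey it \emph{correct}. Let $\PP$ be the finite set of $4D$-neighborhoods in correct tilings, placed so that the central tile has the identity motion. Let $\Gamma$ be the group generated by the motions $\gamma^{-1}\beta$ for allowed contacts $(\gamma\alpha_i,\beta\alpha_j)$.

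Consider maps $h:\Gamma\to\PP\cup\{\emptyset\}$, and put $P_\gamma=\gamma h(\gamma)$. Call $\beta$ \emph{linked} to $\gamma$ if $P_\gamma$ has a tile with the motion $\beta$. Call $h$ \emph{consistent} if the following holds whenever $\beta$ is linked to $\gamma$: the set $P_\beta$ is non-empty, and $P_\gamma,P_\beta$ have the same marked tiles among those whose centers are at distance less than $4D$ from both $\gamma(e)$ and $\beta(e)$. For a consistent map, linking is symmetric. Each of these constraints is decided by a finite table from $h(\gamma)$, $h(\beta)$ and $\gamma^{-1}\beta$.

\begin{lemma}\label{cover}
Let $h$ be consistent and $h(\mathrm{id})\neq\emptyset$. Let $U$ be the set of motions joined to $\mathrm{id}$ by chains of links. Then the central tiles of the sets $P_\gamma$, $\gamma\in U$, form a correct tiling.
\end{lemma}
\begin{proof}
Let $O_\gamma$ be the open ball of radius $2D$ around $\gamma(e)$. Take the disjoint union of these balls for $\gamma\in U$, and glue $O_\gamma$ to $O_\beta$ along their intersection when $\gamma,\beta$ are linked. The gluing is an equivalence relation. Indeed, if $\gamma$ and $\gamma'$ are linked to $\beta$ and $O_\gamma$ meets $O_{\gamma'}$, then $\gamma'$ is linked to $\gamma$ by consistency. We obtain a connected space $X$ with a local homeomorphism $X\to G$.

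This map is a covering. Let $O$ be the open ball of radius $D$ around a point $x\in G$, and assume that $O$ meets $O_\gamma$. Then $x$ is at distance less than $3D$ from $\gamma(e)$, so $x$ lies in a tile of $P_\gamma$. The motion $\beta$ of this tile is linked to $\gamma$, and $O\subset O_\beta$. Thus the preimage of $O$ in $X$ is a union of full copies of $O$. Two such copies that meet are glued entirely.

As $G$ is simply connected, $X\to G$ is a bijection. Hence the balls $O_\gamma$ cover $G$, and any $\gamma,\beta\in U$ whose balls meet are linked. So, in the set of all central tiles, the $4D$-neighborhood of the tile with motion $\gamma$ is exactly $P_\gamma$. Each $P_\gamma$ is a part of a correct tiling and covers $O_\gamma$. The lemma follows.
\end{proof}

Let $\Pi$ be a patch, placed so that one of its tiles has the identity motion. Then $\Pi$ has a copy in a tiling from $\F$ if and only if there is a consistent map $h$ with two properties:
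\begin{itemize}
\item for each tile $\gamma\alpha_i$ of $\Pi$, the set $h(\gamma)$ has a central tile of the form $\alpha_i$;
\item the motions of any two tiles of $\Pi$ that form an allowed contact are linked.
\end{itemize}
Indeed, the neighborhoods of a correct tiling that contains $\Pi$ give such a map, and the converse follows from Lemma~\ref{cover}.

If there is no such map, then by compactness some finitely many of the constraints are already contradictory. So the patches that occur in no tiling from $\F$ are computably enumerable. Forbid them. If a regular tiling contains none of them, then each of its finite parts can be marked using only listed contacts. By compactness so can the whole tiling, and it belongs to $\F$. Thus $\F$ is effectively closed. Theorem~\ref{main} is proved.

\section{Applications of the Main Theorem}\label{sapp}

Let $G_0$ be a lattice in $G$, and let $\varphi$ be an expanding automorphism with $\varphi(G_0)\subset G_0$. (An automorphism whose eigenvalues all exceed $1$ in absolute value is expanding for a suitable metric.) Let $E$ be a finite set such that $G_0$ is the disjoint union of the sets $\varphi(g)E$, $g\in G_0$. A \emph{symbolic substitution} assigns a coloring of $E$ to each of finitely many colors. It replaces a colored point $g$ by the corresponding coloring of $\varphi(g)E$. Its \emph{subshift} consists of the colorings of $G_0$ all of whose finite parts occur, up to a left shift, in iterated images of single points. The substitution systems of~\cite{bhp} are of this kind.

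\begin{theorem}\label{appl}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] For every effectively closed $\Lambda\subset S^\N$, the tilings that have a hierarchy with $\sigma_0\sigma_1\ldots\in\Lambda$ form a sofic family. In particular, so do all $S$-hierarchical tilings.
\item[(b)] If an exact substitution has finitely many contacts in its supertiles, then its family of substitution tilings is sofic.
\item[(c)] The subshift of every symbolic substitution on $G_0$ is sofic, that is, it is a letter-to-letter image of a subshift of finite type.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (a) is Proposition~\ref{directive} with trivial properties $\LL_a$.

(b) Let $\tau$ be the substitution, and allow exactly the contacts that occur in its supertiles. The family is closed. By Theorem~\ref{main}(b) it suffices to show that every substitution tiling $\T$ has a composition that is a substitution tiling. We recall the argument of~\cite[Lemma 4]{v1}.

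Enumerate the tiles of $\T$. For each $j\ge2$ choose a supertile that contains the first $j$ of them. It has the form $\tau Z_j$ for a supertile $Z_j$. A tile has finitely many possible parents. So, along a subsequence, the parent in $Z_j$ of every tile of $\T$ stabilizes. Let $\T'$ be the set of limit parents. Its finite parts lie in supertiles. A child of a tile from $\T'$ lies in one supertile with any finite part of $\T$. Since supertiles have no overlaps and $\T$ covers $G$, this child belongs to $\T$. Thus $\T$ is the disjoint union of the sets $\tau A$, $A\in\T'$. By exactness, $\T'$ covers $G$.

(c) Let the motions be the left shifts, and let the prototiles be colored copies of the Dirichlet domain of $G_0$ at $e$. Allow the contacts of tiles whose centers lie in one left coset of $G_0$. Regular tilings are then the colorings of left cosets. The argument from (b) applies, except for its last sentence. Here the centers of $\T'$ lie in one coset $gG_0$, and the centers of their children fill the coset $\varphi(g)G_0$. By the choice of $E$, the centers of $\T'$ then fill $gG_0$, so $\T'$ is a tiling. Finally, a finite list of marked contacts defines a subshift of finite type on $G_0$.
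\end{proof}

For plane polygons, items (a) and (b) together with Remark~\ref{sides} give the conclusion of~\cite[Theorem 3]{v1} under R0 alone. Item (a) is a geometric counterpart of the theorem of Aubrun and Sablik. Item (c) applies to the minimal strongly aperiodic substitution subshifts on a lattice of the Heisenberg group constructed in~\cite{bhp}.

\appendix
\section{Appendix}

\subsection{Necessity of $d\ge2$ and of the Finiteness of $S$}

A sofic family of tilings of the line by intervals is described by the two-sided infinite walks in a finite graph. If it is non-empty, it contains a periodic tiling. The Thue--Morse substitution has no periodic substitution tilings, so Theorem~\ref{main} fails for $d=1$.

Destombes and Romashchenko~\cite{dr} built an effectively closed non-sofic subshift on $\Z^2$ from an infinite sequence of square substitutions on two colors. So Theorem~\ref{main}(a) fails for infinite $S$.

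\subsection{Necessity of Finite Local Complexity}

In this section $G=\R^2$, motions are shifts, and tilings need not be regular. A family with infinitely many contacts cannot be sofic in our sense. So we use the more generous definition from~\cite{v2}. Call a family \emph{weakly sofic} if it is obtained by erasing the marks from all marked tilings that avoid the shifts of some forbidden patterns of bounded diameter. There are finitely many marks, but the set of forbidden patterns is arbitrary.

Without finite local complexity it is also natural to pass to the closure. A tiling belongs to the \emph{hull} of a substitution if each of its finite parts can be turned into a part of a supertile by arbitrarily small shifts of its tiles.

\begin{theorem}\label{counter}
There is an exact substitution of five rectangles, with $\varphi(x)=3x$, such that no family that contains all its substitution tilings and is contained in its hull is weakly sofic.
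\end{theorem}

The theorem concerns exact descriptions of a family. It does not exclude rules that only force every tile to lie in supertiles of all orders.

\subsubsection*{The substitution}

Let $I$ be a union of successive triples $\{n_l-j_l,\,n_l,\,n_l+j_l\}$ of positive integers. Choose them so that every $j\ge1$ equals $j_l$ for infinitely many $l$, and the gaps between successive triples tend to infinity. Put
$$
\eps=\sum_{n\in I}3^{-n}.
$$
This number is irrational and less than $1/2$. It can be chosen computable.

The prototiles are two \emph{colored} unit squares $U_0,U_1$, a blank unit square $V$, a rectangle $E$ of width $\eps$ and height $1$, and a rectangle $Z$ of width $1+\eps$ and height $2$. The substitution $\tau$ replaces $V$ and $E$ by $3\times3$ arrays of their own copies. It replaces $U_c$ by three equal rows $U_0\,U_0\,U_{1-c}$. The macrotile of $Z$ has six rows of height one:
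$$
\begin{array}{ll}
\text{row 6 (top):}& V\;V\;V\;E\;E\;E\\
\text{rows 4 and 5:}& V\;E\;Z\;V\;E\qquad\text{(one tile $Z$ spans both rows)}\\
\text{row 3:}& V\;V\;V\;E\;E\;E\\
\text{row 2:}& E\;U_0\;V\;V\;E\;E\\
\text{row 1:}& U_0\;V\;V\;E\;E\;E
\end{array}
$$

Let $\nu(t)$ be the exponent of $3$ in the integer $t$, with $\nu(0)=0$. By induction on $n$, column $t$ of $\tau^nU_0$ has color $\nu(t)\bmod2$ for $t=1,\dots,3^n$.

A \emph{fault of order $n$} consists of two copies of $\tau^nU_0$, one on top of the other, the upper one shifted to the right by $3^n\eps$. The colored squares of $\tau^{n+1}Z$ form faults of orders $0,\dots,n$, separated by gaps of width at least one. Since $Z$ occurs in the interior of its own macrotile, nested copies of the supertiles $\tau^nZ$ exhaust the plane. Their union is a substitution tiling $\T^*$ that contains faults of all orders.

For real $\delta$, define a tiling $\T(\delta)$ by colored squares. In the lower half-plane, column $t\in\Z$ lies under the interval $[t-1,t]$ and has color $\nu(t)\bmod2$. In the upper half-plane, column $t$ has the same color and lies over $[t-1+\delta,t+\delta]$.

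\begin{lemma}\label{illegal}
Let $i\ne j$ be positive integers and $\delta_0=3^j+1+3^{-i}$. For all $\delta$ close enough to $\delta_0$, the tiling $\T(\delta)$ is not in the hull.
\end{lemma}
\begin{proof}
We first find $k>\max(i,j)$ such that no number $3^n\eps$ is at distance less than $3^{-k}$ from $\delta_0$ modulo $3^k$. Assume that $3^n\eps\equiv\delta_0+\eta\pmod{3^k}$ with $|\eta|<3^{-k}$. If $\eta<0$, then $\eps$ has a ternary digit $2$, which is false. So $\eta\ge0$. Then $n-j,\,n,\,n+i$ are consecutive elements of $I$, and the next element exceeds $n+k$.

As $i\ne j$, these three elements do not form one of our triples. The gaps between triples tend to infinity, so only finitely many $n$ give three such consecutive elements. Each of these $n$ is excluded when $k$ is large. Fix such a $k$.

Let $|\delta-\delta_0|<3^{-k}$, and assume that $\T(\delta)$ is in the hull. Take the squares in columns $1,\dots,3^k$ of the two rows adjacent to the horizontal axis. These two rows touch, and their offset $\delta$ is not an integer. After sufficiently small shifts that put them into a supertile, they must therefore lie in the lower and the upper halves of one fault. Let $n$ be its order. Let the rows occupy there the columns $p+t$ and $p'+t$, respectively, for $t=1,\dots,3^k$.

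The colors give $\nu(p+t)\equiv\nu(t)\pmod2$ for all these $t$. This forces $3^k\mid p$, since otherwise it fails for $t=3^{\nu(p)+1}$. Likewise $3^k\mid p'$. But $p'+3^n\eps-p$ differs from $\delta$ by at most twice the size of the shifts. For small enough shifts this contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let a weakly sofic family $\F$ contain $\T^*$. We will find a tiling in $\F$ that is not in the hull. Fix a marking of $\T^*$ without forbidden patterns.

Take a lower and an upper array of unit squares along the horizontal axis, both much larger than the forbidden patterns. Let the upper one be shifted by $x\in(0,1)$. The \emph{class} of $x$ is the set of ways to color and mark the two arrays that produce no forbidden pattern. There are finitely many classes. Consider now two marked half-planes of squares whose offset is an integer plus $x$. Whether they contain a forbidden pattern does not change when $x$ is replaced by another number of the same class.

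Fix $j$, and let $n=n_l$ run over the triples with $j_l=j$. Then
$$
3^n\eps=q+3^j+1+x_n,
$$
where $x_n\to3^{-j}$ and the integer $q$ is divisible by a power of $3$ that tends to infinity. Choose even numbers $k\le n-2$ tending to infinity with $3^{k+1}\mid q$, and put $p=3^n-2\cdot3^k$. Then $\nu(p)=\nu(p-q)=k$.

For $|t|<3^k$, the numbers $p+t$ and $p-q+t$ lie between $1$ and $3^n$, as $q<3^n/2$. The columns with these numbers have color $\nu(t)\bmod2$. So the lower columns $p+t$ and the upper columns $p-q+t$ of the fault of order $n$ form a copy of a part of $\T(3^j+1+x_n)$. As $n$ grows, this part comes to include every row and column. It inherits a marking from $\T^*$.

Pass to a subsequence along which the class of $x_n$ is constant and the mark in each row and column stabilizes. Call this class $\Psi_j$. The limit marking shows that
$$
\T(3^j+1+x)\in\F\quad\text{for every $x$ of class }\Psi_j.
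$$
There are finitely many classes, so $\Psi_i=\Psi_j$ for some $i\neq j$. There are numbers $x$ of class $\Psi_i$ arbitrarily close to $3^{-i}$. By Lemma~\ref{illegal}, for one of them $\T(3^j+1+x)$ is not in the hull.
\end{proof}

Sliding rows by a free irrational parameter is an idea from Kenyon's examples~\cite{ke}. Our substitution is not primitive, and we do not decide whether a primitive polygonal example exists.

\end{document}
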